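\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\zero}{\hat{0}}

\title{A Sharp Restriction Theorem for Building Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building sets and nested set complexes record the combinatorics of wonderful compactifications. Backman and Danner showed that the building sets of a finite meet-semilattice are the closed sets of a supersolvable convex geometry, and deduced a restriction theorem for the embeddings which they call consistent. Further sufficient conditions are due to Mantovani, Padrol, and Pilaud. We give a necessary and sufficient condition for the restriction theorem, valid for every order embedding of finite posets with minimum elements. For meet-semilattices we also strengthen its conclusion from a subcomplex to an induced subcomplex. In addition, we characterize the minors of the convex geometries of building sets by a property which is strictly stronger than supersolvability.
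\end{abstract}

\maketitle

\section{Introduction}

A wonderful compactification of an arrangement complement, in the sense of De Concini and Procesi \cite{DP}, depends on the choice of a \emph{building set}, and its boundary strata are indexed by the \emph{nested sets} of that building set. Feichtner and Kozlov \cite{FK} gave purely order theoretic definitions of both notions. For the Boolean lattice, nested set complexes are realized by the normal fans of nestohedra \cite{FS,Pos}. For the lattice of flats of a matroid, they triangulate the Bergman fan \cite{AK,FS}.

It is often useful to place one nested set complex inside another. Several fans from the Hodge theory of matroids and polymatroids are studied as subfans of nestohedral fans \cite{BHMPW,CHLSW,EL}, and Mantovani-Padrol-Pilaud \cite{MPP} use such an inclusion to realize nested set complexes of face lattices by sections of nestohedra. Backman-Danner \cite{BD} explained these examples by a single restriction theorem. Let $\cL\hookrightarrow\cK$ be an embedding of meet-semilattices which preserves meets and is \emph{consistent}, meaning that each irreducible of $\cK$ lying below an element of $\cL$ is an irreducible of $\cL$. Then the building sets of $\cL$ are the restrictions of those building sets of $\cK$ which contain the irreducibles of $\cL$, and restriction gives an inclusion of nested set complexes. Mantovani-Padrol-Pilaud \cite[Section 12]{MPP} independently studied these questions for three families of embeddings of lattices, which they call \emph{tame}, and they note that the consistency criterion can be derived from their results.

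Neither consistency nor tameness is necessary. Our main result, Theorem \ref{main}, gives the exact condition, and it requires no meets or joins. Let $\cL\hookrightarrow\cK$ be any order embedding of finite posets with minimum elements. An element $x\neq\zero$ of $\cL$ has one factorization into irreducibles in $\cL$ and another in $\cK$. Say that two factors \emph{overlap} if they have a nonzero common lower bound in $\cK$. We prove that \emph{the conclusions of the restriction theorem hold if and only if, for every $x$, each factor in $\cK$ overlaps exactly one factor in $\cL$}. If we do not ask that every building set of $\cL$ occur as a restriction, then ``exactly one'' becomes ``at least one''. A relative form of the theorem applies to all embeddings, and identifies the smallest building set of $\cL$ above which restriction behaves well. We also characterize each conclusion separately.

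As applications, we show that every nested set complex of a meet-semilattice is an \emph{induced} subcomplex of a Boolean nested set complex. We determine the matroid quotients along which all Bergman fans embed, and the oriented matroids for which all building sets of faces are restrictions of building sets of flats.

Backman and Danner derive their restriction theorem from the fact that building sets form a supersolvable convex geometry, and we sharpen this result as well. We show that the building sets of any finite poset with a minimum satisfy a strictly stronger axiom. Conversely, every closure system satisfying this axiom is a minor of the convex geometry of building sets of a Boolean lattice. Thus no further strengthening is possible among properties which pass to minors.

\section{Posets and Building Sets}

In this section we fix notation and prove Proposition \ref{criterion}, which describes building sets and their closure operator through factorizations into two parts.

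All posets and ground sets are finite. The letters $\cP,\cL,\cK$ denote posets with a minimum element $\zero$, and $\cP^+=\cP\setminus\{\zero\}$. For $X\subseteq\cP^+$ and $x\in\cP$, let $X_{\leq x}=\{u\in X:u\leq x\}$, and let $F_X(x)=\max X_{\leq x}$ be the set of its maximal elements. In particular $F_X(\zero)=\emptyset$. Two elements \emph{overlap} in $\cP$ if they have a common lower bound in $\cP^+$.

\begin{defn}
A \emph{decomposition} of $x\in\cP^+$ is a set $\{x_1,\ldots,x_k\}\subseteq\cP^+$ for which there is a poset isomorphism $\phi:\prod_{i=1}^k[\zero,x_i]\to[\zero,x]$ with $\phi(\zero,\ldots,x_i,\ldots,\zero)=x_i$ for all $i$. A decomposition $\{p,q\}$ with two members is a \emph{splitting}, written $x=p\oplus q$ or $x=p\oplus_{\cP}q$. An element of $\cP^+$ with no splitting is \emph{irreducible}, and $I(\cP)$ is the set of irreducibles.
\end{defn}

\begin{lem}\label{product}
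Let $\{x_1,\ldots,x_k\}$ be a decomposition of $x$.
\begin{enumerate}
\item For $u\leq x$ the meets $u\wedge x_i$ exist, and $u\mapsto(u\wedge x_i)_i$ is an isomorphism $[\zero,x]\to\prod_i[\zero,x_i]$. If $u\neq\zero$, its nonzero coordinates form a decomposition of $u$.
\item Replacing each $x_i$ by a decomposition of $x_i$ gives a decomposition of $x$.
\item For $\emptyset\neq J\subsetneq[k]$, let $x_J$ have coordinates $x_i$ for $i\in J$ and $\zero$ for $i\notin J$. Then $x=x_J\oplus x_{[k]\setminus J}$. An element $u\leq x$ lies below $x_J$ if and only if it overlaps no $x_i$ with $i\notin J$.
\end{enumerate}
\end{lem}

\begin{proof}
On the $i$th coordinate axis, $\phi$ restricts to an automorphism of $[\zero,x_i]$. After composing with the inverses of these automorphisms, we may assume that each is the identity. We can then identify $[\zero,x]$ with the product, where all three statements are immediate.
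\end{proof}

We say that the splitting in (3) is obtained by \emph{grouping} the $x_i$. Note that distinct members of a decomposition do not overlap.

\begin{defn}\cite{FK,Leh}
A set $B\subseteq\cP^+$ is a \emph{building set} if $F_B(x)$ is a decomposition of $x$ for all $x\in\cP^+$. The elements of $F_B(x)$ are the \emph{$B$-factors} of $x$. We write $\bB(\cP)$ for the collection of building sets.
\end{defn}

\begin{defn}
For a splitting $x=p\oplus q$, set
\[
C(p,q)=\{u\in\cP^+: u\nleq x \text{ or } u\leq p \text{ or } u\leq q\}.
\]
The splitting is \emph{compatible} with a set $X$ if $X\subseteq C(p,q)$, that is, if each element of $X_{\leq x}$ lies below $p$ or below $q$.
\end{defn}

Observe that $x\notin C(p,q)$. If the splitting is compatible with $X$, then
\begin{equation}\label{factors}
F_X(u)=F_X(u\wedge p)\sqcup F_X(u\wedge q)\qquad\text{for all }u\leq x.
\end{equation}

Part (1) of the next result is a variant of the characterizations in \cite[Section 2]{FK} and \cite[Proposition 2.11]{BD}. The existence of the closure in part (3) is due to Feichtner-Sturmfels \cite[Lemma 3.10]{FS} for Boolean lattices, and was extended to meet-semilattices in \cite{BD} and to lattices in \cite{MPP}.

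\begin{prop}\label{criterion}
Let $B,X\subseteq\cP^+$.
\begin{enumerate}
\item $B$ is a building set if and only if each $x\in\cP^+\setminus B$ has a splitting compatible with $B$.
\item Each set $C(p,q)$ is a building set.
\item Building sets are closed under intersection, and there is a smallest building set $\sigma_{\cP}(X)$ containing $X$. An element $x\in\cP^+$ lies outside $\sigma_{\cP}(X)$ if and only if it has a splitting compatible with $X$. Any such splitting is compatible with $\sigma_{\cP}(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): If $B$ is a building set and $x\notin B$, then $x$ has at least two $B$-factors, and any grouping of them is compatible with $B$. For the converse we show by induction on $x$ that $F_B(x)$ is a decomposition of $x$. If $x\in B$ then $F_B(x)=\{x\}$. Otherwise take a compatible splitting $x=p\oplus q$. Then $F_B(x)=F_B(p)\sqcup F_B(q)$, and Lemma \ref{product}(2) applies.

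(2): An element $u\in\cP^+\setminus C(p,q)$ has the splitting $u=(u\wedge p)\oplus(u\wedge q)$, which is compatible with $C(p,q)$.

(3): The condition in (1) holds for $\cP^+$ and is preserved by intersections, so $\sigma_{\cP}(X)$ exists. An element outside $\sigma_{\cP}(X)$ has a splitting compatible with $X$ by (1). Conversely, if $x=p\oplus q$ is compatible with $X$, then $\sigma_{\cP}(X)\subseteq C(p,q)$ by (2).
\end{proof}

In particular $I(\cP)=\sigma_{\cP}(\emptyset)$ is the minimum building set, and every building set contains the atoms. The $I(\cP)$-factors of $x$ are called its \emph{elementary divisors}.

\begin{lem}\label{overlap}
Let $B\in\bB(\cP)$ and $x\in\cP^+$.
\begin{enumerate}
\item An element which overlaps $x$ overlaps some $B$-factor of $x$.
\item An element of $B_{\leq x}$ which overlaps a $B$-factor of $x$ lies below that factor.
\item The splittings of $x$ compatible with $B$ are exactly the groupings of its $B$-factors.
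\end{enumerate}
\end{lem}

\begin{proof}
For (1), the two elements lie above a common atom, which belongs to $B_{\leq x}$. For (2), the element lies below some factor, and distinct factors do not overlap. For (3), groupings are clearly compatible. If $x=p\oplus q$ is compatible, each factor $z$ lies below $p$ or $q$, so $(p\wedge z,q\wedge z)$ is $(z,\zero)$ or $(\zero,z)$. Hence $p$ and $q$ are obtained by grouping.
\end{proof}

\begin{defn}\label{nested}
Let $B\in\bB(\cP)$. A set $N\subseteq B$ is \emph{nested} if $N\subseteq F_B(c_1)\cup\cdots\cup F_B(c_m)$ for some $c_1\leq\cdots\leq c_m$ in $\cP$. The nested sets form the \emph{nested set complex} $\cN_{\cP}(B)$.
\end{defn}

For a meet-semilattice this is the usual notion. Indeed, by \cite[Proposition 2.8]{FK}, a set $N\subseteq B$ is then nested if and only if every antichain in $N$ with at least two elements has a join, and this join is not in $B$.\footnote{Outside of meet-semilattices the two descriptions differ. The description by chains is the one used by Moci \cite{Moci} for toric arrangements. Lehmann \cite{Leh} studies the description by joins.}

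\section{Convex Geometries and Their Minors}

In this section we prove Theorem \ref{minors}, which identifies the closure systems occurring as minors of $\bB(\cP)$. We refer to Edelman-Jamison \cite{EJ} for background on convex geometries. As in \cite{BD}, the empty set need not be closed.

\begin{defn}
A \emph{closure system} $(\cE,\bS)$ is a family $\bS$ of \emph{closed} subsets of $\cE$ which contains $\cE$ and is stable under intersection. We write $\sigma(X)$ for the smallest closed set containing $X$. A \emph{minor} of $(\cE,\bS)$ is a closure system of the form
\[
\big(D,\{A\cap D:A\in\bS,\ W\subseteq A\}\big)
\]
with $D,W\subseteq\cE$. Its closure operator is $X\mapsto\sigma(X\cup W)\cap D$.
\end{defn}

\begin{defn}\cite{Arm,BD}
A closure system is a \emph{supersolvable convex geometry} with respect to a total order on $\cE$ if, for all closed sets $A\nsubseteq B$, deleting the first element of $A\setminus B$ from $A$ leaves a closed set.
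\end{defn}

Building on work of De Concini-Procesi \cite{DP} and Feichtner-M\"uller \cite{FM}, Backman and Danner obtained the following.

\begin{prop}\label{BDsuper}\cite[Proposition 3.13]{BD}
For every linear extension of a meet-semilattice $\cL$, the closure system $(\cL^+,\bB(\cL))$ is a supersolvable convex geometry.
\end{prop}

We introduce a stronger axiom.

\begin{defn}
A closure system is \emph{strongly supersolvable} with respect to a partial order $\leq$ on $\cE$ if for all $x\in\cE$ and $X\subseteq\cE$,
\[
x\in\sigma(X)\quad\text{implies}\quad x\in\sigma(\max X_{\leq x}).
\]
\end{defn}

With $X_{\leq x}$ in place of $\max X_{\leq x}$, this condition describes the acyclic convex geometries studied by Wild \cite{Wild}; see also \cite{Ada}.

\begin{lem}
A strongly supersolvable closure system is a supersolvable convex geometry with respect to every linear extension of $\leq$.
\end{lem}

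\begin{proof}
Let $A,B$ be closed and let $e$ be the first element of $A\setminus B$. Then $(A\setminus\{e\})_{\leq e}\subseteq B$. Since $e\notin B$, we get $e\notin\sigma(A\setminus\{e\})$, so $A\setminus\{e\}$ is closed.
\end{proof}

\begin{ex}
The converse fails. Call a subset of $\{a,b,c,d\}$ closed if it obeys the rules $\{a,b\}\to c$ and $\{a,c\}\to d$. Each conclusion follows its premises in alphabetical order, so the proof above shows that this is a supersolvable convex geometry. Suppose it were strongly supersolvable for some partial order. All sets with at most one element are closed. Thus $c\in\sigma(\{a,b\})$ forces $a<c$, while $d\in\sigma(\{a,c\})$ forces $a$ and $c$ to be incomparable.
\end{ex}

The next theorem therefore strengthens Proposition \ref{BDsuper}, and it supplies a converse.

\begin{thm}\label{minors}
For every $\cP$, the closure system $(\cP^+,\bB(\cP))$ is strongly supersolvable with respect to the order of $\cP$. Moreover, the following are equivalent for a closure system $(\cE,\bS)$.
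\begin{enumerate}
\item It is strongly supersolvable with respect to some partial order.
\item It is isomorphic to a minor of $\bB(\cP)$ for some Boolean lattice $\cP$.
\item It is isomorphic to a minor of $\bB(\cP)$ for some poset $\cP$.
\end{enumerate}
\end{thm}

\begin{proof}
A splitting of $x$ which is compatible with $\max X_{\leq x}$ is compatible with $X$, so the first assertion follows from Proposition \ref{criterion}(3). Strong supersolvability passes to minors, because $\max(X\cup W)_{\leq x}\subseteq W\cup\max X_{\leq x}$. Hence (2)$\Rightarrow$(3)$\Rightarrow$(1).

(1)$\Rightarrow$(2): Let $V$ be the set of pairs $(w,S)$ where $w\in\cE$ and $S$ is a lower ideal of $\cE$ with $S=\sigma(S)_{\leq w}$. Let $\cP$ be the Boolean lattice on $\{*\}\sqcup\cE\sqcup V$. For $x\in\cE$ define
\begin{align*}
U_x&=\{*\}\cup\cE_{\leq x}\cup\{(w,S)\in V:x\notin S\},\\
W_x&=\{*,x\}\cup\{(w,S)\in V:x\nleq w\}.
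\end{align*}
If $y\leq x$ then $W_y\subseteq U_y\subseteq U_x$. If $y\nleq x$ then neither $W_y$ nor $U_y$ is contained in $U_x$, since both contain $y$. In particular $x\mapsto U_x$ is injective. Put $D=\{U_y:y\in\cE\}$ and $W=\{W_y:y\in\cE\}$. To identify $(\cE,\bS)$ with the resulting minor, we must show that
\[
x\in\sigma(X)\quad\Longleftrightarrow\quad U_x\in\sigma_{\cP}\big(W\cup\{U_y:y\in X\}\big).
\]

The splittings of $U_x$ are its partitions into two nonempty blocks, and all of our sets contain $*$. By Proposition \ref{criterion}(3), the right side therefore holds if and only if $U_x$ is covered by the sets $W_y$ with $y\leq x$ and $U_y$ with $y\in X_{\leq x}$. The former sets cover all points of $U_x$ except the pairs $(w,S)$ with $x\leq w$ and $x\notin S$. Such a pair lies in $U_y$ precisely when $y\notin S$. So the right side is equivalent to the statement
\begin{equation}\label{cover}
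\text{if $(w,S)\in V$, $x\leq w$, and $X_{\leq x}\subseteq S$, then $x\in S$.}
\end{equation}

If $x\in\sigma(X)$ then $x\in\sigma(X_{\leq x})$, and \eqref{cover} follows from $S=\sigma(S)_{\leq w}$. If $x\notin\sigma(X)$, choose $S$ maximal subject to $X_{\leq x}\subseteq S\subseteq\cE_{\leq x}$ and $x\notin\sigma(S)$. Maximality gives $S=\sigma(S)_{\leq x}$. The lower ideal generated by $S$ has the same maximal elements as $S$, so by (1) its closure omits $x$. By maximality again, $S$ is a lower ideal. Thus $(x,S)\in V$, and this pair violates \eqref{cover}.
\end{proof}

\section{Restrictions along arbitrary order embeddings}

In this section we prove Theorem \ref{main}, which characterizes the embeddings that respect building sets and nested set complexes. Fix an order embedding $\cL\hookrightarrow\cK$, and regard $\cL$ as an induced subposet of $\cK$. We do not assume that the two minimum elements agree, but in any case $\cL^+\subseteq\cK^+$. From now on \emph{overlap} means overlap in $\cK$. Elements which overlap in $\cL$ also overlap in $\cK$.

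Our starting point is the following result of Backman-Danner.

\begin{thm}\label{BDrest}\cite[Theorem 4.5]{BD}
Suppose that $\cL$ and $\cK$ are meet-semilattices, that the embedding preserves meets, and that it is \emph{consistent}, i.e.\ $I(\cK)_{\leq x}\subseteq I(\cL)$ for all $x\in\cL^+$. Then the building sets of $\cL$ are the sets $B\cap\cL^+$ with $I(\cL)\subseteq B\in\bB(\cK)$, and $\cN_{\cL}(B\cap\cL^+)\subseteq\cN_{\cK}(B)$ for each such $B$.
\end{thm}

In applications one often requires building sets to contain prescribed elements, such as the maximum. We therefore fix $G\in\bB(\cL)$ and $H\in\bB(\cK)$, and set
\[
\bX=\{A\in\bB(\cL):G\subseteq A\},\qquad \bY=\{B\in\bB(\cK):G\cup H\subseteq B\}.
\]
We consider three statements, concerning restriction, extension, and nested sets.
\begin{itemize}
\item[(R)] $B\cap\cL^+\in\bX$ for every $B\in\bY$.
\item[(E)] Every $A\in\bX$ equals $B\cap\cL^+$ for some $B\in\bY$.
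\item[(N)] $\cN_{\cL}(B\cap\cL^+)\subseteq\cN_{\cK}(B)$ for every $B\in\bY$ such that $B\cap\cL^+\in\bX$.
\end{itemize}
The choice $G=I(\cL)$, $H=I(\cK)$ is the \emph{absolute case}. The conclusion of Theorem \ref{BDrest} is that (R), (E), and (N) hold in the absolute case.

\begin{defn}
The embedding is \emph{coherent}, with respect to $(G,H)$, if
\begin{itemize}
\item for every $x\in\cL^+$, each $H$-factor of $x$ overlaps exactly one $G$-factor of $x$.
\end{itemize}
It is \emph{weakly coherent} if this holds with ``at least one'' in place of ``exactly one''.
\end{defn}

In the absolute case these conditions compare the elementary divisors of $x$ in $\cK$ with those in $\cL$. We can now state our main result.

\begin{thm}\label{main}
Let $\cL\hookrightarrow\cK$ be an order embedding of finite posets with minimum elements, and let $G\in\bB(\cL)$ and $H\in\bB(\cK)$.
\begin{enumerate}
\item (R) and (N) both hold if and only if the embedding is weakly coherent.
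\item (R), (E), and (N) all hold if and only if the embedding is coherent. In fact (E) and (N) already imply coherence.
\item Suppose that the embedding is coherent and that $\cL$ and $\cK$ are meet-semilattices. Then for every $A\in\bX$ there is $B\in\bY$ such that $B\cap\cL^+=A$ and $\cN_{\cL}(A)$ is the induced subcomplex
\[
\cN_{\cL}(A)=\{N\in\cN_{\cK}(B):N\subseteq A\}.
\]
\end{enumerate}
\end{thm}

Part (3) does not require the embedding to preserve meets. Part (1) yields a restriction theorem with no hypothesis on the embedding. Call $x\in\cL^+$ \emph{critical} if some $H$-factor of $x$ overlaps no element of $\cL^+$ strictly below $x$. Let $T$ be the set of critical elements, which does not depend on $G$. Lemma \ref{critical} below gives the following.

\begin{cor}
For any order embedding and any $H\in\bB(\cK)$, statements (R) and (N) both hold if and only if $G\supseteq\sigma_{\cL}(T)$.
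\end{cor}

We prepare for the proof with four lemmas. The first two transport splittings between $\cK$ and $\cL$.

\begin{lem}\label{descend}
Let $x\in\cL^+$ and let $x=p\oplus_{\cK}q$ be compatible with $G\cup H$.
\begin{enumerate}
\item Suppose that each of $p$ and $q$ lies above a $G$-factor of $x$. Group the $G$-factors below $p$, and those below $q$, to obtain $x=a\oplus_{\cL}b$. Then every element of $\cL^+$ below $p$ lies below $a$, and every element of $\cL^+$ below $q$ lies below $b$.
\item If the embedding is weakly coherent, then the hypothesis of (1) holds, $a\leq p$, and $b\leq q$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to prove the statements about $p$.

(1): An element of $\cL^+$ below $p$ overlaps no $G$-factor below $q$, either in $\cK$ or in $\cL$. It lies below $a$ by Lemma \ref{product}(3).

(2): By Lemma \ref{overlap}(3), some $H$-factor of $x$ lies below $p$. It overlaps a $G$-factor of $x$, which cannot lie below $q$ and so lies below $p$. Now suppose that $a\nleq p$. Then $a$ overlaps $q$, so some $H$-factor $z$ of $a$ overlaps $q$. Compatibility with $H$ gives $z\leq q$. By weak coherence at $a$, the element $z$ overlaps a $G$-factor of $a$. But by \eqref{factors} the $G$-factors of $a$ are the $G$-factors of $x$ below $p$, a contradiction.
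\end{proof}

\begin{lem}\label{lift}
Suppose that the embedding is coherent, and let $x=a\oplus_{\cL}b$ be compatible with $G$. There is a splitting $x=p\oplus_{\cK}q$, compatible with $H$, such that $a\leq p$ and $b\leq q$.
\end{lem}

\begin{proof}
Sort the $H$-factors of $x$ into two blocks, according to whether the unique $G$-factor which they overlap lies below $a$ or below $b$. Every $G$-factor overlaps some $H$-factor by Lemma \ref{overlap}(1), so both blocks are nonempty. Grouping gives a splitting $x=p\oplus_{\cK}q$ compatible with $H$. By Lemma \ref{product}(3), the $G$-factors below $a$ lie below $p$, and those below $b$ lie below $q$. So the splitting is also compatible with $G$, and by Lemma \ref{overlap}(3) the splitting which Lemma \ref{descend} associates to it is $a\oplus_{\cL}b$. Now apply Lemma \ref{descend}(2).
\end{proof}

The other two lemmas turn a failure of weak coherence into a failure of (N).

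\begin{lem}\label{critical}
The embedding is weakly coherent if and only if $T\subseteq G$. Each $x\in T\setminus G$ has a splitting $x=p\oplus_{\cK}z$, compatible with $G\cup H$, such that all elements of $\cL$ strictly below $x$ lie below $p$.
\end{lem}

\begin{proof}
Suppose that $T\subseteq G$, and let $z$ be an $H$-factor of $x\in\cL^+$. Choose $u$ minimal among the elements of $\cL^+_{\leq x}$ which overlap $z$. By Lemma \ref{overlap}, some $H$-factor $z'$ of $u$ overlaps $z$, and then $z'\leq z$. By the choice of $u$, no element of $\cL^+$ strictly below $u$ overlaps $z'$. Thus $u\in T\subseteq G$, and the $G$-factor of $x$ above $u$ overlaps $z$.

Now let $x\in T\setminus G$, and let $z$ be an $H$-factor witnessing that $x$ is critical. The $G$-factors of $x$ lie strictly below $x$, so none overlaps $z$. Hence weak coherence fails, and also $z\neq x$. Grouping the remaining $H$-factors gives $x=p\oplus_{\cK}z$. By Lemma \ref{product}(3), the elements of $\cL^+$ strictly below $x$ lie below $p$. These include the nonempty set $G_{\leq x}$, so the splitting is compatible with $G$ and the minimum of $\cL$ lies below $p$ too.
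\end{proof}

\begin{lem}\label{obstruct}
Let $B_0\in\bY$ be such that $A_0=B_0\cap\cL^+$ belongs to $\bX$. Suppose that some $x\in\cL^+$ has a splitting $x=p\oplus_{\cK}z$, compatible with $B_0$, such that all elements of $\cL$ strictly below $x$ lie below $p$. Then (N) fails.
\end{lem}

\begin{proof}
Since $x\notin B_0$, the antichain $N=F_{A_0}(x)$ has at least two elements, all of them below $p$. Set
\[
Y=\{w\in\cK^+:w\nleq x\}\cup\{w\in\cK^+:w\leq p\text{ and $w$ is an upper bound of }N\},
\]
and let $B=\sigma_{\cK}(B_0\cup Y)\in\bY$ and $A=B\cap\cL^+$. The given splitting is compatible with $B_0\cup Y$. Hence it is compatible with $B$, and $x\notin B$.

Let $u\in\cL^+$ with $u<x$. As $N$ is a decomposition of $x$ in $\cL$, the element $u$ is not an upper bound of $N$, so $Y_{\leq u}=\emptyset$. By Proposition \ref{criterion}(3), we have $u\in B$ if and only if $u\in B_0$. Therefore
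\[
A=(A_0)_{\leq x}\cup\{u\in\cL^+:u\nleq x\}.
\]
Each $u\in\cL^+\setminus A$ satisfies $A_{\leq u}=(A_0)_{\leq u}$, so $A\in\bX$ by Proposition \ref{criterion}(1). Moreover $N=F_A(x)\in\cN_{\cL}(A)$.

Suppose that $N\in\cN_{\cK}(B)$, and let $c$ be the top of a shortest chain in $\cK$ witnessing this. Then $c$ is an upper bound of $N$, and some $v\in N$ is a $B$-factor of $c$. If $c\in B$ then $v=c$. If $c\notin B$ then $c\leq x$, and $c\wedge p\in Y\subseteq B$ satisfies $v\leq c\wedge p\leq c$, so that $v=c\wedge p$. In both cases $v$ is an upper bound of $N$. This is impossible in an antichain with at least two elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1): Assume weak coherence. Let $B\in\bY$ and $A=B\cap\cL^+$. Each $x\in\cL^+\setminus A$ has a splitting $x=p\oplus_{\cK}q$ compatible with $B$. Lemma \ref{descend} then gives
\begin{equation}\label{pair}
x=a\oplus_{\cL}b\quad\text{compatible with $A$,}\qquad a\leq p,\quad b\leq q.
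\end{equation}
By Proposition \ref{criterion}(1), $A$ is a building set, which proves (R).

For (N) it suffices to establish the following claim: given $c_1\leq\cdots\leq c_m\leq x$ in $\cL$, there are $d_1\leq\cdots\leq d_m\leq x$ in $\cK$ with $F_B(d_i)=F_A(c_i)$ for all $i$. We use induction on $x$. If $x$ is the minimum of $\cL$, let every $d_i$ be the minimum of $\cK$. If $x\in A$, put $d_i=x$ whenever $c_i=x$. The remaining terms, if any, are handled by the inductive hypothesis for the largest of them.

Finally let $x\in\cL^+\setminus A$, and take $p,q,a,b$ as in \eqref{pair}. Let $(a_i,b_i)$ be the coordinates of $c_i$ with respect to $a\oplus_{\cL}b$. The inductive hypothesis for $a$ and for $b$ gives sequences
\[
p_1\leq\cdots\leq p_m\leq a\leq p,\qquad q_1\leq\cdots\leq q_m\leq b\leq q
\]
in $\cK$ with $F_B(p_i)=F_A(a_i)$ and $F_B(q_i)=F_A(b_i)$. Let $d_i\leq x$ have coordinates $(p_i,q_i)$ with respect to $p\oplus_{\cK}q$. The $d_i$ are weakly increasing, and \eqref{factors}, applied in $\cK$ and in $\cL$, gives
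\[
F_B(d_i)=F_B(p_i)\sqcup F_B(q_i)=F_A(a_i)\sqcup F_A(b_i)=F_A(c_i).
\]

For the converse, we show that (N) together with either (R) or (E) implies weak coherence. Let $B_0=\sigma_{\cK}(G\cup H)$, the smallest member of $\bY$. Under (R) we have $B_0\cap\cL^+\in\bX$. Under (E) some member of $\bY$ restricts to $G$, so $B_0\cap\cL^+=G\in\bX$. If weak coherence failed, the splitting given by Lemma \ref{critical} would be compatible with $B_0$, and Lemma \ref{obstruct} would contradict (N).

(2): Assume coherence. By (1) only (E) remains to be proved. Given $A\in\bX$, set
\[
X=\{y\in\cK^+:\text{for all $x\in\cL^+$ with $y\leq x$, some $A$-factor of $x$ lies above $y$}\},
\]
and let $B=\sigma_{\cK}(X\cup H)$. Since $A\subseteq X$, we have $A\subseteq B$ and $B\in\bY$. Let $x\in\cL^+\setminus A$. Choose $x=a\oplus_{\cL}b$ compatible with $A$, and take $x=p\oplus_{\cK}q$ from Lemma \ref{lift}. Each element of $X_{\leq x}$ lies below an $A$-factor of $x$, hence below $a\leq p$ or below $b\leq q$. So $p\oplus_{\cK}q$ is compatible with $X\cup H$, and $x\notin B$. Thus $B\cap\cL^+=A$.

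Conversely assume (E) and (N). We have just seen that the embedding is weakly coherent. Suppose that an $H$-factor $z$ of some $x\in\cL^+$ overlaps two distinct $G$-factors $g$ and $g'$ of $x$. Group the $G$-factors other than $g$ to obtain $x=g\oplus_{\cL}b$, where $g'\leq b$. The building set $C(g,b)$ of $\cL$ belongs to $\bX$, so it is the restriction of some $B\in\bY$. As $x\notin B$, there is a splitting $x=p\oplus_{\cK}q$ compatible with $B$, say with $z\leq p$. The elements $g$ and $b$ belong to $B$ and overlap $z$, so both lie below $p$. Then all $G$-factors of $x$ lie below $p$, contradicting Lemma \ref{descend}(2).

(3): Take $X$ and $B=\sigma_{\cK}(X\cup H)$ as in the proof of (E). One inclusion is (N). For the other, let $N\subseteq A$ belong to $\cN_{\cK}(B)$, and let $S\subseteq N$ be an antichain with $|S|\geq2$. The join $y$ of $S$ in $\cK$ exists and is not in $B$, hence not in $X$. So there is $x\in\cL^+$ with $y\leq x$ such that no $A$-factor of $x$ lies above $y$. Since $x$ is an upper bound of $S$ in $\cL$, the join $w$ of $S$ in $\cL$ exists, and $y\leq w\leq x$. No $A$-factor of $x$ lies above $w$, so $w\notin A$. Therefore $N\in\cN_{\cL}(A)$.
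\end{proof}

The same lemmas decide each of the three statements on its own.

\begin{prop}\label{separate}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item (R) holds if and only if, whenever an $H$-factor $z$ of $x\in\cL^+$ overlaps no $G$-factor of $x$, there is a splitting of $x$ in $\cL$ compatible with $Z=\{u\in\cL^+_{\leq x}:u\text{ does not overlap }z\}$.
\item (E) holds if and only if, for every splitting $x=a\oplus_{\cL}b$ compatible with $G$, either some $H$-factor of $x$ overlaps neither $a$ nor $b$, or no $H$-factor of $x$ overlaps both.
\item Let $H_0$ be the intersection of all $B\in\bY$ with $B\cap\cL^+\in\bX$, and let $G_0=H_0\cap\cL^+$. Then (N) holds if and only if the embedding is weakly coherent with respect to $(G_0,H_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Assume (R), and take such $x$ and $z$. Then $z\neq x$, and grouping the other $H$-factors gives $x=p\oplus_{\cK}z$ with $C(p,z)\in\bY$. The restriction of $C(p,z)$ is a building set which contains $Z$ and omits $x$, so the required splitting exists.

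Conversely, let $B\in\bY$ and $x\in\cL^+\setminus B$, and choose $x=p\oplus_{\cK}q$ compatible with $B$. We need a splitting of $x$ in $\cL$ compatible with $B\cap\cL^+$. If both $p$ and $q$ lie above $G$-factors of $x$, Lemma \ref{descend}(1) provides one. Otherwise we may assume that all $G$-factors lie below $p$. No element of $\cL^+$ lies below $q$, because $G$ contains the atoms of $\cL$. For an $H$-factor $z\leq q$ we then have $(B\cap\cL^+)_{\leq x}\subseteq Z$, and the hypothesis provides the splitting.

(2): By Lemmas \ref{product}(3) and \ref{overlap}(3), the stated alternative says that $x$ has a splitting in $\cK$ compatible with $H\cup\{a,b\}$. Applying (E) to $C(a,b)$ shows that this is necessary. Conversely, let $A\in\bX$ and $x\in\cL^+\setminus A$, and choose $x=a\oplus_{\cL}b$ compatible with $A$. A splitting of $x$ in $\cK$ compatible with $H\cup\{a,b\}$ is compatible with $H\cup A$. Hence $\sigma_{\cK}(H\cup A)$ restricts to $A$.

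(3): The family being intersected contains $\cK^+$, so $H_0\in\bY$ and $G_0\in\bX$ by Proposition \ref{criterion}(3). Sufficiency is Theorem \ref{main}(1) for $(G_0,H_0)$. For necessity, apply Lemma \ref{critical} to $(G_0,H_0)$, and then Lemma \ref{obstruct} with $B_0=H_0$.
\end{proof}

\begin{ex}
Let $\cK$ be the Boolean lattice on $\{1,2,3\}$, and consider the absolute case. For $\cL=\{\emptyset,1,2,123\}$, statements (R) and (E) hold. Statement (N) fails, since for $B=\{1,2,3,12\}$ the two atoms of $\cL$ are nested in $\cL$ but not in $\cK$. For $\cL=\{\emptyset,12,23,123\}$ the embedding is weakly coherent but not coherent, so (R) and (N) hold while (E) fails.
\end{ex}

\begin{ex}
Theorem \ref{main}(3) does not extend to all posets. Let $\cK$ be the product of chains $\{0,1,2\}\times\{0,1\}$ together with a new maximal element $w$ which covers only $(1,1)$. Let $a=(1,0)$, $b=(0,1)$, and $\cL=\{\zero,a,b,w,(2,1)\}$. The embedding is coherent for $G=\{a,b,w\}$ and $H=I(\cK)$. A building set which restricts to $G$ omits $(2,1)$, hence also $(1,1)$. The chain $(1,1)<w$ then shows that $\{a,b,w\}$ is nested in $\cK$, although it is not in $\cN_{\cL}(G)$.
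\end{ex}

\section{Semilattices, matroids, and oriented matroids}

In this section we recover the earlier sufficient conditions and apply Theorem \ref{main} to the examples which motivated them.

Following Mantovani-Padrol-Pilaud \cite[Section 12]{MPP}, an order embedding of lattices is \emph{tame} if it preserves joins, or preserves cover relations, or its image contains every atom of $\cK$ below the maximum of $\cL$. All three families satisfy the same condition.

\begin{prop}\label{tame}
In the absolute case, every tame embedding is weakly coherent.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{critical} gives an element $x=a\oplus_{\cL}b=p\oplus_{\cK}z$ such that all elements of $\cL$ strictly below $x$ lie below $p$. The join of $a$ and $b$ is $x$ in $\cL$ and at most $p$ in $\cK$, so joins are not preserved. The element $x$ covers at least two elements of $\cL$, and one of them is strictly below $p$, so covers are not preserved. Finally, an atom of $\cK$ below $z$ does not belong to $\cL$.
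\end{proof}

Suppose next that $\cL$ and $\cK$ are meet-semilattices with the same minimum, and that the embedding preserves meets. If $z\in\cK$ lies below some element of $\cL$, let $\overline{z}$ be the smallest such element.

\begin{prop}\label{closure}
In this setting, if $\overline{z}\in G$ for all $z\in H$ for which $\overline{z}$ is defined, then the embedding is coherent. The converse holds provided that each $x\in\cL^+$ is the join in $\cK$ of its $G$-factors.
\end{prop}

\begin{proof}
An $H$-factor $z$ of $x\in\cL^+$ satisfies $z\leq\overline{z}\leq x$. If $\overline{z}\in G$, then $z$ lies below a $G$-factor of $x$. It overlaps no other, since distinct $G$-factors have meet $\zero$ in $\cK$.

For the converse, suppose that $z\in H$ and $x=\overline{z}\notin G$. Choose $x=a\oplus_{\cL}b$ compatible with $G$, and take $x=p\oplus_{\cK}q$ from Lemma \ref{lift}. The element of $\cK$ with coordinates $(a,b)$ lies above all $G$-factors of $x$, so it equals $x$. Thus $a=p$ and $b=q$. Then $z\leq a$ or $z\leq b$, contradicting $\overline{z}=x$.
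\end{proof}

For a consistent embedding we have $\overline{z}=z\in I(\cL)$ for all relevant $z$. So Theorem \ref{BDrest} follows, together with the additional conclusion of Theorem \ref{main}(3).

Mantovani-Padrol-Pilaud \cite{MPP} show that nested set complexes of atomic lattices are subcomplexes of Boolean nested set complexes. We can drop atomicity and make the subcomplex induced.

\begin{cor}
Let $\cL$ be a meet-semilattice and let $J\subseteq\cL^+$ be its set of join-irreducible elements. Every nested set complex of $\cL$ is isomorphic to an induced subcomplex of a nested set complex of the Boolean lattice $2^J$.
\end{cor}

\begin{proof}
The map $x\mapsto J_{\leq x}$ is an order embedding which preserves meets and the minimum. The irreducibles of $2^J$ are the singletons, and $\overline{\{j\}}=j\in I(\cL)$. Apply Proposition \ref{closure} and Theorem \ref{main}(3).
\end{proof}

Let $M$ be a loopless matroid on a nonempty set $E$, with lattice of flats $\cL$. The splittings of a flat $x$ are the decompositions of $M|x$ as a direct sum of two nonempty matroids. Thus $I(\cL)$ consists of the nonempty connected flats, and a flat is the union of its factors in any building set. For $A\in\bB(\cL)$ with $E\in A$, the \emph{Bergman fan} $\Sigma(M,A)$ is the simplicial fan in $\mathbb{R}^E/\mathbb{R}\mathbf{1}$ with one cone for each $N\in\cN_{\cL}(A)$ not containing $E$. The rays of this cone are spanned by the indicator vectors of the members of $N$ \cite[Section 3]{FS}. The Bergman fans of a free matroid are the \emph{nestohedral fans}. We call a subfan \emph{induced} if it contains every cone of the ambient fan whose rays it contains. Recall that $M$ is a \emph{quotient} of a matroid $M'$ on $E$ if every flat of $M$ is a flat of $M'$.

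\begin{cor}\label{quotient}
Let $M$ be a loopless quotient of $M'$. The following are equivalent.
\begin{enumerate}
\item Every Bergman fan of $M$ is a subfan of some Bergman fan of $M'$.
\item Every Bergman fan of $M$ is an induced subfan of some Bergman fan of $M'$.
\item The closure in $M$ of each nonempty connected flat of $M'$ is connected in $M$ or equals $E$.
\end{enumerate}
In particular, every Bergman fan of a loopless matroid is an induced subfan of a nestohedral fan.
\end{cor}

\begin{proof}
Let $\cL\subseteq\cK$ be the two lattices of flats, and take $G=I(\cL)\cup\{E\}$ and $H=I(\cK)\cup\{E\}$. Since each flat of $M$ is the union of its $G$-factors, the embedding is weakly coherent, so (N) holds. For the same reason, Proposition \ref{closure} shows that (3) is equivalent to coherence.

The fan $\Sigma(M,A)$ is a subfan of $\Sigma(M',B)$ precisely when $\cN_{\cL}(A)\subseteq\cN_{\cK}(B)$, as $E$ is a cone point of both complexes. In that case $A\subseteq B$. Also, for $x\in\cL^+\setminus A$ the set $F_A(x)$ is a nested antichain of size at least two whose join in $\cK$ is $x$, so $x\notin B$. Hence (1) implies (E), which implies (3) by Theorem \ref{main}(2). Theorem \ref{main}(3) gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. If $M'$ is free, then (3) holds because flats of rank one are connected.
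\end{proof}

The last statement strengthens \cite[Corollary 4.6]{BD}, which produces a subfan for a simple matroid. It also supplies coherent embeddings which are neither consistent nor tame. For instance, replace each element of the uniform matroid $U_{3,4}$ by two parallel elements, and embed the flats in the Boolean lattice on eight elements.

Finally, let $\mathcal{M}$ be an acyclic oriented matroid on $E$. Its \emph{faces} are the zero sets of its nonnegative covectors. They are flats, they include $\emptyset$ and $E$, and they are closed under intersection. They form the Las Vergnas face lattice, which is graded by the matroid rank $r$ \cite[Section 4.1]{OM}. Mantovani-Padrol-Pilaud \cite{MPP} prove that every building set of faces is the restriction of a building set of flats when all elements of $E$ are vertices, and they observe that this can fail otherwise. The exact condition is as follows.

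\begin{cor}
Let $\cL$ be the face lattice of $\mathcal{M}$ and $\cK$ its lattice of flats. Every building set of $\cL$ is the restriction of a building set of $\cK$ if and only if, for each $e\in E$, the smallest face containing $e$ belongs to $I(\cL)$.
\end{cor}

\begin{proof}
We work in the absolute case. The embedding preserves covers, so (N) holds by Proposition \ref{tame} and Theorem \ref{main}(1). Hence (E) is equivalent to coherence. Note that every splitting $x=a\oplus_{\cL}b$ satisfies $a\cap b=\emptyset$ and $r(x)=r(a)+r(b)$.

If the embedding is coherent, Lemma \ref{lift} gives $x=p\oplus_{\cK}q$ with $a\subseteq p$ and $b\subseteq q$. Comparing ranks yields $a=p$ and $b=q$, so $x=a\cup b$. Thus a face with a splitting is not the smallest face containing any element.

Conversely, assume the stated condition and let $x=a\oplus_{\cL}b$. Each $e\in x$ lies in an irreducible face contained in $x$, hence in $a$ or in $b$. So $x=a\sqcup b$, and additivity of rank gives $x=a\oplus_{\cK}b$. A flat $z\in I(\cK)$ contained in $x$ then lies in $a$ or in $b$, so $\overline{z}\neq x$. Therefore $\overline{z}\in I(\cL)$ for all $z\in I(\cK)$, and Proposition \ref{closure} applies.
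\end{proof}

For example, the condition holds for the vertices of a square together with its center. It fails for the vertices of a triangle together with an interior point.

\end{document}
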